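\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[square,numbers]{natbib}

\title[A short proof of the split tree representation]
{A short proof that linear preferential attachment trees are split trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\cP{\mathcal P}
\newcommand\GEM{\operatorname{GEM}}
\newcommand\PD{\operatorname{PD}}
\newcommand\XP{^{\chi,\rho}}
\newcommand\VP{^{\cP}}

\begin{document}

\begin{abstract}
Janson (2019) proved that every linear preferential attachment tree, for
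instance the random recursive tree, is a random split tree with a GEM or
Poisson--Dirichlet split vector. We obtain this from one induction, which
treats all parameter values together. The only tool is the formula for the
moments of a Beta variable; no exchangeability, urn limit theorem or sampling
formula is used.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Our aim is a short and self-contained proof of a theorem by Janson
\cite{Janson}: linear preferential attachment trees belong to the class of
random split trees of Devroye \cite{Devroye}, once a node is allowed
infinitely many potential children. We begin with the two models.

Let $\rho>0$ and $\chi$ be real numbers, and put
\begin{equation}\label{weights}
  w_k:=\chi k+\rho,\qquad k\ge0.
\end{equation}
For $\chi<0$ we require that $m:=\rho/|\chi|$ is an integer, and for
$\chi\ge0$ we put $m:=\infty$. Thus $w_k>0$ for $k<m$, and $w_m=0$ if $m$ is
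finite. The \emph{linear preferential attachment tree} $T_n\XP$ is grown from
the root $1$ by adding the nodes $2,\dots,n$ in turn. Each of them picks its
parent among the nodes already present, a node with $k$ children being picked
with probability proportional to its \emph{weight} $w_k$. The best known
examples are the random recursive tree $T_n^{0,1}$ and the standard
preferential attachment tree $T_n^{1,1}$; see \cite{Janson} for the history of
the model.

Next, let $\cP=(P_i)_1^\infty$, the \emph{split vector}, be a random sequence
of non-negative numbers with sum 1. Take an infinite rooted tree in which the
children of every node are numbered $1,2,\dots$, and equip its nodes $v$ with
independent copies $\cP^{(v)}$ of $\cP$. Balls $1,2,\dots$ are dropped at the
root in turn. A ball stops at the first unoccupied node that it meets. From an
occupied node $v$ it moves on to child $i$ with probability $P_i^{(v)}$, the
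moves being conditionally independent given the vectors. The nodes occupied by
the balls $1,\dots,n$ form the \emph{random split tree} $T_n\VP$.

\begin{remark}\label{Rlabel}
An \emph{increasing tree} is a finite unordered rooted tree whose nodes are
distinct positive integers that increase away from the root. We name each node
of $T_n\VP$ after the ball it holds, and forget the numbering of the children.
Then $T_n\VP$ and $T_n\XP$ are both increasing trees on $\{1,\dots,n\}$. Such
a tree records its own history: the tree at time $\ell\le n$ is spanned by
$1,\dots,\ell$, and the children of a node appeared in the order of their
names.
\end{remark}

The following is \cite[Theorem 1.5]{Janson}, in the language of
Remark~\ref{Rlabel}. The distributions $\GEM$ and $\PD$ are recalled in
Section~\ref{Snot}.

\begin{theorem}[Janson]\label{T1}
Suppose that $\chi+\rho>0$, and put $\alpha:=\chi/(\chi+\rho)$ and
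$\theta:=\rho/(\chi+\rho)$. Let $\cP\sim\GEM(\alpha,\theta)$ or
$\cP\sim\PD(\alpha,\theta)$. Then, for every $n\ge1$, the increasing trees
$T_n\XP$ and $T_n\VP$ have the same distribution.

In particular, they are equal in distribution as unordered trees. If the
children of every node are numbered by their order of appearance, then the
whole sequences $(T_n\XP)_1^\infty$ and $(T_n\VP)_1^\infty$ are equal in
distribution.
\end{theorem}

The only other admissible case is $\chi+\rho=0$. There $T_n\XP$ is a path, and
so is the split tree with $P_1=1$.

\begin{corollary}[Janson]
The random recursive tree is the split tree given by $\GEM(0,1)$ or
$\PD(0,1)$, and the standard preferential attachment tree is the one given by
$\GEM(\frac12,\frac12)$ or $\PD(\frac12,\frac12)$.
\end{corollary}

The proof in \cite{Janson} studies the partition of the nodes among the
subtrees at the root. This partition is shown to be exchangeable, and
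Kingman's paintbox theorem (or de Finetti's theorem) supplies a split vector.
The vector is then identified through the almost sure limits of the relative
subtree sizes, which come from \cite[Theorem 3.2]{Pitman} or from a sequence
of P\'olya urns. As noted in \cite{Janson}, the result is implicit in the
theory of exchangeable partitions; see also Dong, Goldschmidt and Martin
\cite{DGM} for a description of these trees by nested partitions.

Another route is to take the Ewens--Pitman formula \cite{Pitman} for the
partition generated by a sample from $\GEM(\alpha,\theta)$, and multiply over
the nodes; Zhang \cite[Section 3.2]{Zhang} does this for $\GEM(0,\theta)$. The
work then lies in that formula. It has elementary proofs by Miller
\cite{Miller} for $\alpha=0$ and by Lawless and Arbel \cite{LA} for
$0<\alpha<1$. They find the probability of each assignment of balls to
children and add up the assignments that give the same partition, which
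requires evaluating a multiple infinite series and a sum over permutations.

Our proof, in Section~\ref{Spf}, asks only which balls enter the first child
of the root. This gives a recursion for the probability of a given tree. The
preferential attachment probabilities fit the recursion because the weight of
a tree is the weight of its root plus the weights of its branches.

Splitting off the first term of a GEM vector is an old idea, used by
Sethuraman \cite{Sethuraman} for the Dirichlet process. The closest
calculation that we know of is by Feng and Sun \cite[Section 2.1]{FS}. They
make the corresponding step for partitions, once, in order to extend a
sampling formula to $\theta<0$ after proving it for $\theta\ge0$ by means of
subordinators. Here we make the step on whole trees and turn it into an
inequality that can be iterated from a trivial starting point, so that no
known case is needed as input.

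\section{Notation}\label{Snot}

A tree $t$ has $|t|$ nodes, its root is denoted by $o$, and $d(v)$ is the
number of children of the node $v$. A \emph{branch} of $t$ is a subtree formed
by a child of the root and its descendants. Deleting a branch $s$ leaves the
tree $t\setminus s$.

We write $(x)_n:=x(x+1)\dotsm(x+n-1)$, with $(x)_0:=1$. If $Z$ has the Beta
distribution $B(a,b)$, then the Beta integral gives, for integers $r,s\ge0$,
\begin{equation}\label{beta}
  \E\bigl[Z^r(1-Z)^s\bigr]=\frac{(a)_r\,(b)_s}{(a+b)_{r+s}}.
\end{equation}
We let $B(a,0)$ be the point mass at 1. Then \eqref{beta} holds for $b=0$ too,
both sides being 1 if $s=0$ and 0 otherwise.

By definition, $\GEM(\alpha,\theta)$ is the law of the sequence
\begin{equation}\label{gem}
  P_i=Z_i\prod_{j<i}(1-Z_j),\qquad i\ge1,
\end{equation}
where the $Z_j\sim B(1-\alpha,\theta+j\alpha)$ are independent, and
$\PD(\alpha,\theta)$ is the law of its decreasing rearrangement.

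Dividing all weights by $\chi+\rho$ changes neither $T_n\XP$ nor $\alpha$ and
$\theta$, so we assume from now on that $\chi+\rho=1$. Then
$(\alpha,\theta)=(\chi,\rho)$, and
\begin{equation}\label{Z}
  Z_j\sim B(w_0,w_j),\qquad w_0+w_{j+1}=w_j+1.
\end{equation}
If $m<\infty$, then $Z_m=1$ and the later $Z_j$ play no role; we set them
equal to~1. Note that \eqref{gem} is indeed a split vector. This is clear if
$m<\infty$, and otherwise
$\E(1-\sum_iP_i)=\prod_{j\ge1}w_j/(w_0+w_j)=0$, since $w_j=O(j)$.

\section{Proof of Theorem \ref{T1}}\label{Spf}

The total weight of the nodes in a tree $t$ is
\begin{equation}\label{total}
  w(t):=\chi(|t|-1)+\rho|t|=|t|-1+\rho=|t|-\chi.
\end{equation}
For integers $j$ with $0\le j\le m$, define
\begin{equation}\label{Pi}
  \Pi_j(t):=\prod_{i=0}^{d(o)-1}w_{j+i}\cdot
  \prod_{v\ne o}\prod_{i=0}^{d(v)-1}w_i .
\end{equation}
We have $\Pi_j(t)\ge0$, since a negative factor can occur only together with
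the factor $w_m=0$. The first lemma is standard.

\begin{lemma}\label{L1}
If $t$ is an increasing tree on $\{1,\dots,n+1\}$, then
\[
  \P(T_{n+1}\XP=t)=\Pi_0(t)/(w_0)_n .
\]
\end{lemma}

\begin{proof}
Multiply the probabilities of the $n$ attachments. By \eqref{total}, the
denominators are $\rho,\rho+1,\dots,\rho+n-1$. A node $v$ is picked $d(v)$
times, and contributes the numerators $w_0,\dots,w_{d(v)-1}$.
\end{proof}

We turn to the split tree with $\cP\sim\GEM(\chi,\rho)$. By \eqref{gem}, its
moves can be made by tossing coins. Every node has its own coins $1,2,\dots$,
whose probabilities of heads form an independent copy of $(Z_1,Z_2,\dots)$. A
ball at an occupied node tosses these coins in order until the first head, and
goes to child $i$ if that head came from coin $i$.

By the \emph{$j$-process} we mean the same construction with the coins
$1,\dots,j$ removed at the root, and nowhere else. Thus the $0$-process is the
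split tree. For an increasing tree $t$, drop balls named after the nodes of
$t$ into the $j$-process, in increasing order, and let
\[
  p_{j,k}(t):=
  \P(\text{the result is $t$, and no ball makes more than $k$ tosses}).
\]
Here the tosses of a ball are counted along its entire route.

\begin{lemma}\label{L2}
For all integers $k\ge0$ and $0\le j\le m$, and every increasing tree $t$ with
$n+1$ nodes,
\begin{equation}\label{main}
  (w_j)_n\,p_{j,k}(t)\le\Pi_j(t).
\end{equation}
\end{lemma}

\begin{proof}
If $n=0$, both sides are 1. If $n\ge1$ and either $k=0$ or $j=m$, the left
side is 0. We use induction on $k$, and may thus assume that $n,k\ge1$ and
$j<m$. Let $t_1,\dots,t_d$ be the branches of $t$, and put $n_i:=|t_i|$.

The first ball stays at the root. Each of the other $n$ balls begins by
tossing coin $j+1$ there, whose probability of heads is
$Z\sim B(w_0,w_{j+1})$. Condition on these $n$ outcomes. The balls with heads
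run a $0$-process rooted at child $j+1$, while those with tails, together with
the first ball, run a $(j+1)$-process. The two processes use different coins
and different children of the root, so they are independent. For the result to
be $t$, the set of balls with heads must be either empty or the node set of
some $t_i$. Each of the $n$ balls has used one toss, and hence
\begin{equation}\label{rec}
\begin{split}
  p_{j,k}(t)={}&\E\bigl[(1-Z)^n\bigr]\,p_{j+1,k-1}(t)\\
  &+\sum_{i=1}^d\E\bigl[Z^{n_i}(1-Z)^{n-n_i}\bigr]\,
     p_{0,k-1}(t_i)\,p_{j+1,k-1}(t\setminus t_i).
\end{split}
\end{equation}
By \eqref{beta}, \eqref{Z} and \eqref{total}, the expectations in \eqref{rec}
are
\[
  \frac{(w_{j+1})_n}{(w_j+1)_n}
  \qquad\text{and}\qquad
  \frac{w(t_i)\,(w_0)_{n_i-1}\,(w_{j+1})_{n-n_i}}{(w_j+1)_n}.
\]
The rising factorials in the numerators are exactly those that occur in
\eqref{main} for $t$, $t_i$ and $t\setminus t_i$. The induction hypothesis
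therefore gives
\begin{equation}\label{bound}
  (w_j+1)_n\,p_{j,k}(t)\le
  \Pi_{j+1}(t)+\sum_{i=1}^d w(t_i)\,\Pi_0(t_i)\,\Pi_{j+1}(t\setminus t_i).
\end{equation}
Comparing factors in \eqref{Pi}, we see that
\[
  w_j\Pi_{j+1}(t)=w_{j+d}\Pi_j(t),\qquad
  w_j\Pi_0(t_i)\,\Pi_{j+1}(t\setminus t_i)=\Pi_j(t).
\]
Multiplying \eqref{bound} by $w_j>0$ thus yields
\begin{equation}\label{last}
  (w_j)_{n+1}\,p_{j,k}(t)
  \le\Bigl(w_{j+d}+\sum_{i=1}^d w(t_i)\Bigr)\Pi_j(t)
  =(w_j+n)\,\Pi_j(t),
\end{equation}
because $w_{j+d}=w_j+d\chi$ and $\sum_i w(t_i)=n-d\chi$. Division by $w_j+n$
gives \eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
First let $\cP\sim\GEM(\chi,\rho)$, and let $t$ be an increasing tree on
$\{1,\dots,n+1\}$. A ball passes finitely many occupied nodes, and at each of
them it almost surely gets a head, since $\sum_iP_i=1$. So every ball makes
finitely many tosses, and Lemmas \ref{L2} and \ref{L1} give
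\[
  \P(T_{n+1}\VP=t)=\lim_{k\to\infty}p_{0,k}(t)
  \le\frac{\Pi_0(t)}{(w_0)_n}=\P(T_{n+1}\XP=t).
\]
Both ends sum to 1 over $t$. Hence equality holds for every $t$.

To pass to $\PD(\chi,\rho)$, consider any split vector and any increasing tree
$t$ with branches $t_1,\dots,t_d$. The probability of obtaining $t$ is the
product of the probabilities of obtaining $t_1,\dots,t_d$, times
\[
  \E\sum_{i_1,\dots,i_d\text{ distinct}}
  P_{i_1}^{|t_1|}\dotsm P_{i_d}^{|t_d|}.
\]
The sum is unchanged when $\cP$ is rearranged. By induction on $|t|$, so is
the probability of obtaining $t$.

Finally, by Remark~\ref{Rlabel}, the increasing tree at time $n$ determines
the first $n$ trees of the sequence, with the children in order of appearance.
The two sequences thus have the same finite-dimensional distributions, and
therefore the same law.
\end{proof}

\begin{remark}
The terms in \eqref{last} have a simple meaning. For $j=0$ and $k\to\infty$ we
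have found equality, so each of the $d+1$ bounds that were added is attained
in the limit. Thus, given that the GEM split tree equals $t$, child 1 of the
root carries the branch $t_i$ with probability $w(t_i)/w(t)$, and is
unoccupied with probability $w_d/w(t)$. These are also the probabilities that
preferential attachment puts the next node in $t_i$, or attaches it to the
root. This agrees with the description by Pitman and Yakubovich \cite{PY} of
the order of the blocks in a GEM sample.
\end{remark}

\end{document}
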